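\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\varepsilon}
\newcommand{\ovl}{\mathfrak R}
\newcommand{\mgn}{\mathfrak M}
\newcommand{\sg}{\mathfrak s}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Spherical and Ising spin glasses with external field\\ near the critical point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare the Sherrington--Kirkpatrick model with its spherical version in the presence of an external field. Let $q$ be the limiting overlap of the spherical model. If $Nq^4\to\ell<\infty$, the logarithm of the ratio of the two partition functions converges to a Gaussian with mean $-\ell/12$ and variance $\ell/6$, and the two Gibbs measures agree on smooth observables. If $Nq^4\to\infty$, the ratio tends to zero. This answers a question of Collins-Woodfin and Le and identifies the exact range of the comparison. We then compute, for both models, the scaling limit at $(T,h)=(1,0)$ of the partition function, the overlaps, and the susceptibilities of all orders. Finally, we show that the microscopic and mesoscopic field regimes, which Baik, Collins-Woodfin, Le Doussal and Wu described for spherical spins, also occur for Ising spins just below the critical temperature. For the spherical model we prove their conjecture on the signed overlap with the ground state.
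\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The models, definitions, and notation}

The Sherrington--Kirkpatrick (SK) model and the spherical SK (SSK) model share the Hamiltonian
\[
 \mathcal H(\sigma)=-\tfrac12\,\sigma\cdot M\sigma-h\,g\cdot\sigma .
\]
The spin $\sigma$ lies in $\{-1,1\}^N$ in the first model and in $S_{N-1}=\{\sigma\in\R^N:|\sigma|^2=N\}$ in the second. With $\omega_N$ the uniform probability measure on $S_{N-1}$, the partition functions are
\[
 Z^I(\beta,h)=2^{-N}\sum_{\sigma\in\{-1,1\}^N}e^{-\beta\mathcal H(\sigma)},\qquad
 Z^S(\beta,h)=\int e^{-\beta\mathcal H(\sigma)}\,\dd\omega_N(\sigma).
\]
We write $\la\cdot\ra^I$ and $\la\cdot\ra^S$ for Gibbs averages over one or more independent replicas. A superscript $*$ stands for either model. The parameters $\beta=1/T$ and $h\ge0$ may depend on $N$. Throughout, $\beta$ stays in a compact subset of $(0,\infty)$ and $h$ is bounded.

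Let $\lambda_1\ge\dots\ge\lambda_N$ and $u_1,\dots,u_N$ be the eigenvalues and unit eigenvectors of $M$. We consider the overlaps with the field, with the eigenvectors, and with a replica:
\[
 \mgn=\frac{g\cdot\sigma}N,\qquad x_i=u_i\cdot\sigma,\qquad \ovl=\frac{\sigma^1\cdot\sigma^2}N .
\]
Let $s_k(z)=\int(z-u)^{-k}\,\dd\sigma_{scl}(u)$, where $\sigma_{scl}$ is the semicircle law on $[-2,2]$. The parameter that governs the comparison is
\begin{equation}\label{eq:q}
 q=q(\beta,h)=\inf_{z>2}\max\{1-Ts_1(z),\,h^2s_2(z)\}.
\end{equation}
It equals $(1-T)_+$ when $h=0$. When $h>0$ it solves the replica symmetric equation $q+h^2=T^2q/(1-q)^2$ of the SSK model. Hence $q\asymp(\beta-1)_++h^2/(|\beta-1|+h)$. Near the critical point we use the scaled variables
\begin{equation}\label{eq:scal}
 b=N^{1/3}(\beta-1),\qquad H=\sqrt\beta\,N^{1/3}h,\qquad y_i=\sqrt\beta\,N^{-1/3}x_i .
\end{equation}
Note that $|y|^2=N^{1/3}+b$ and $y^1\cdot y^2=\beta N^{1/3}\ovl$.

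\subsection{Assumptions on disorder samples}

The matrix $M$ is GOE, with $\operatorname{Var}M_{ij}=(1+\delta_{ij})/N$, and $g$ is an independent standard Gaussian vector. The diagonal of $M$ multiplies $Z^I$ by $e^{\beta\operatorname{tr}M/2}$ and has no effect on the Ising Gibbs measure. The uniform field $g=(1,\dots,1)$ is treated in Appendix~\ref{app:unif}.

We orient each eigenvector so that $n_i=u_i\cdot g\ge0$. Put $\Lambda=\operatorname{diag}(\lambda_i)$ and $O=(u_1,\dots,u_N)$, so that $M=O\Lambda O^T$, $g=On$ and $x=O^T\sigma$. By rotation invariance, $\Lambda$, $n$ and $O$ are independent, the $n_i$ are absolute values of independent standard Gaussians, and $O$ is Haar distributed. We call $(\Lambda,n)$ the \emph{spectral data}. They determine $Z^S$ and the spherical Gibbs law of $x$. The expectation over $O$ alone is denoted by $\E_O$.

\subsection{Summary of prior research}

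The SSK model was introduced in \cite{KTJ}, and its free energy fluctuations at $h=0$ were found in \cite{BL}. A transition at $h\sim N^{-1/6}$ for the ground state energy was predicted in \cite{FL} and proved in \cite{Kiv}. For fixed $T\ne1$, Baik, Collins-Woodfin, Le Doussal and Wu \cite{BCLW} computed the free energy and the overlaps as $h\to0$, without full proofs. At low temperature they found transitions at $h\sim N^{-1/2}$, $N^{-1/3}$ and $N^{-1/6}$. Many of their formulas are proved in \cite{LS2,CW}. They left open the behavior near $(T,h)=(1,0)$ \cite[Section 8.7]{BCLW}, and they conjectured the law of the signed overlap with $u_1$ \cite[Conjecture 11.1]{BCLW}.

Near $T=1$, the SSK free energy at zero field was obtained in \cite{Lan,JKOP}. Collins-Woodfin and Le \cite{CWL} recently determined its fluctuations along a critical field curve $h_c(N,\beta)$ that passes through the critical window. Their theorems concern the spherical free energy only.

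For Ising spins, the fluctuations are Gaussian when $h>0$ is fixed \cite{CDP}, and weak fields at high temperature were studied in \cite{DW}. The work closest to ours is that of Du and Huang. At $(\beta,h)=(1,0)$ they proved that $Z^I/Z^S\to1$ \cite{DH1}, and they found the common limit law of $N^{1/3}\ovl$ in the two models \cite{DH2}. The zero-field SK free energy in the critical window is studied in \cite{CLSX}. In \cite[Section 1.3.1]{CWL} it is asked whether the Du--Huang comparison survives a weak external field, since this would carry the spherical theorems over to the SK model.

\subsection{Method of analysis}

We start from an idea of Du and Huang: $Z^S$ is the average of $Z^I$ over rotations, and the second moment of $Z^I/Z^S$ is a one-dimensional sum over the overlap. They average this sum over all the disorder, and they note that their argument does not extend to $\beta>1$. We keep the spectral data fixed, which requires three further steps.

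First, we bound the spherical Gibbs measure by $CN^2$ times a Gaussian measure, uniformly in temperature and field. This gives quenched tail bounds for the overlap. Second, we compare the sum with an integral by differentiating along a rotation of one replica. Third, we find a single statistic of $O$ that accounts for the whole second moment. The last step follows the scheme of small subgraph conditioning \cite{RW}.

The limit laws come from writing the spherical Gibbs measure as a reweighted Gaussian. This is a probabilistic form of the contour integral of \cite{KTJ}, and a closely related description is used at zero field in \cite{DH2}.

\subsection{Organization of the paper}

Section~\ref{sec:high} describes the results, and Section~\ref{sec:rmt} lists the input from random matrix theory. Sections~\ref{sec:geom} and~\ref{sec:comp} prove the comparison theorem. Section~\ref{sec:crit} treats the critical window and Section~\ref{sec:low} its low temperature side. The appendices contain the proof of an edge lemma and the extension to a uniform field.

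\section{Highlights of the results}\label{sec:high}

\subsection{Results for the free energy}

Set $X_N=Z^I(\beta,h)/Z^S(\beta,h)$. A \emph{test function} is a sequence of $C^1$ functions of $x$, or of $(x^1,x^2)$, with values in $[0,1]$ and with gradient $o_P(\sqrt N)$ uniformly on the sphere. It may be random, provided that it and the spectral data are jointly independent of $O$.

\begin{theorem}\label{thm:main}
Suppose that $Nq(\beta,h)^4\to\ell\in[0,\infty]$.
\begin{enumerate}
\item[(i)] If $\ell<\infty$, there are random variables $\cS_N\Rightarrow\mathcal N(0,1)$, independent of the spectral data, such that
\[
 \log X_N=-\sqrt{\ell/6}\;\cS_N-\ell/12+o_P(1).
\]
Moreover, $\la f(x)\ra^I-\la f(x)\ra^S\to0$ in probability for every test function $f$.
\item[(ii)] If $\ell=\infty$, then $X_N\to0$ in probability.
\end{enumerate}
\end{theorem}

Thus $X_N\to1$ if and only if
\begin{equation}\label{eq:region}
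 (\beta-1)_+\ll N^{-1/4}\qquad\text{and}\qquad h\ll N^{-1/4}+N^{-1/8}\sqrt{(1-\beta)_+}\,.
\end{equation}
This region contains the whole curve $h_c$ of \cite{CWL} from high temperature down to $\beta-1\ll N^{-1/4}$. On that range, Theorems 1.1 and 1.2 of \cite{CWL} therefore hold for the SK model. They also hold when $\beta-1\asymp N^{-1/4}$, since $\log X_N$ is then tight while the fluctuations of $\log Z^S$ diverge. In particular, the non-Gaussian law of \cite[Result 7.2]{BCLW} occurs for Ising spins; see \eqref{eq:cross}.

The threshold is sharp for the comparison of partition functions. We do not claim that the Ising limit laws fail beyond it, and we prove nothing about Ising limit laws at fixed $T<1$.

\subsection{Results for the overlaps}

Table~\ref{tab} lists the quenched limits, which are the same in the two models. The three low temperature transitions of \cite{BCLW} take place at $H\sim b^{-1/2}$, $H\sim1$ and $H\sim b^{1/2}$. They merge when $b$ is of order one.

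\begin{table}[h]
\centering\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|l|l|c}
Case & Ground state, $x_1/\sqrt N$ & Replica, $\ovl$ & Theorem\\\hline
$b$, $H$ fixed & $N^{-1/6}Y_1$ & $N^{-1/3}\sum_iY_i^1Y_i^2$ & \ref{thm:crit}\\
$b\to\infty$, $H=O(1)$ & $\sqrt{1-T}\,\sg$ & $(1-T)\,\sg^1\sg^2$ & \ref{thm:micro}\\
$b\to\infty$, $H/\sqrt b\to\kappa$ & $\sqrt{1-T}\,\kappa\nu_1/t$ & $1-T$ & \ref{thm:meso}
\end{tabular}
\caption{Leading terms of the overlaps. The law of $Y$ is defined in Subsection~\ref{sec:critan}, $\sg$ is a biased sign, $\nu_1$ is the limit of $n_1$, and $t$ solves \eqref{eq:t}. The theorems also give the overlaps with the other top eigenvectors and fluctuation terms. In the last two rows the Ising statements require $\beta-1=O(N^{-1/4})$.}\label{tab}
\end{table}

\subsection{Magnetization and susceptibility}

In the critical window, the normalized partition function of either model converges as a random entire function of the field (Theorem~\ref{thm:sus}). The limit $\cZ(b,H)$, given in \eqref{eq:Z}, is built from the GOE Airy point process. For example, the susceptibility satisfies
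\[
 \frac{\la\mgn\ra^*}{h}=1+\frac{\partial_H\log\cZ(b,H)}{H\,N^{1/3}}+o_P(N^{-1/3}).
\]

\section{Results from random matrices}\label{sec:rmt}

\subsection{Probability notations and rigidity}

The symbols $o_P$ and $O_P$ refer to the disorder. Positive constants $c,C$ may change from line to line. Fix $\e=10^{-3}$.

Define $\hat\lambda_i$ by $\sigma_{scl}([\hat\lambda_i,2])=i/N$. The rigidity theorem \cite{EYY} states that, with probability tending to one,
\begin{equation}\label{eq:rig}
 |\lambda_i-\hat\lambda_i|\le N^{-2/3+\e/4}\min(i,N+1-i)^{-1/3}\quad\text{for all }i.
\end{equation}
The variables $a_i=N^{2/3}(\lambda_i-2)$ converge, in finite-dimensional distributions, to the GOE Airy points $\alpha_1>\alpha_2>\cdots$ \cite{RRV}. Hence there is an event $\Omega_N$ of the spectral data, with probability tending to one, on which \eqref{eq:rig} holds together with
\begin{equation}\label{eq:Om}
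\begin{gathered}
 \|\Lambda\|\le3,\qquad |n|^2\le2N,\qquad \max_in_i^2\le N^\e,\qquad n_1^2\ge N^{-\e},\\
 \lambda_1-\lambda_i\ge N^{-\e}(i/N)^{2/3}\ \ (i\ge2),\qquad \lambda_1-\lambda_i\ge c\,(i/N)^{2/3}\ \ (i\ge N^\e).
\end{gathered}
\end{equation}

\subsection{Edge behavior and special sums}\label{sec:edge}

Let $d_i=a_1-a_i$, $\delta_i=\alpha_1-\alpha_i$ and $t_i=(3\pi i/2)^{2/3}$. Let $\nu_i$ be absolute values of independent standard Gaussians, independent of $(\alpha_i)$. Define
\begin{align*}
 \Xi_N&=\sum_{i=2}^N\frac1{d_i}-N^{1/3}, & \Xi&=\lim_{k\to\infty}\Big(\sum_{i=2}^k\frac1{\delta_i}-\frac2\pi\sqrt{t_k}\Big),\\
 \Xi_N'&=\sum_{i=2}^N\frac{n_i^2}{d_i}-N^{1/3}, & \Xi'&=\Xi+\sum_{i\ge2}\frac{\nu_i^2-1}{\delta_i}.
\end{align*}
Almost surely $\delta_i/t_i\to1$ and the limit $\Xi$ exists; see \cite[Theorem 6.1]{LS1} and \cite[Section 1]{DH2}. The next lemma is a joint version of the convergence $\Xi_N\Rightarrow\Xi$ of \cite{LS1}. It is proved in Appendix~\ref{app:edge}. Finite sequences are padded with zeros.

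\begin{lemma}\label{lem:edge}
In $\R^4\times\ell^2\times\ell^2$,
\[
 \big(a_1,n_1,\Xi_N,\Xi_N',(1/d_i)_{i\ge2},(n_i/d_i)_{i\ge2}\big)\Rightarrow\big(\alpha_1,\nu_1,\Xi,\Xi',(1/\delta_i)_{i\ge2},(\nu_i/\delta_i)_{i\ge2}\big).
\]
\end{lemma}

By Skorokhod's theorem we realize the spectral data so that this convergence is almost sure, and we take the matrices $O$ independent of all of them. Limits in Sections~\ref{sec:crit} and~\ref{sec:low} are limits in probability on this space, so they imply joint convergence in distribution. The notation $A_N\rightsquigarrow A$ means that the Gibbs law of $A_N$ converges weakly, in probability, to the law of $A$ given $(\alpha_i,\nu_i)$. Sequences carry the product topology.

\section{Geometry of the spherical Gibbs measure}\label{sec:geom}

In this section we work on $\Omega_N$, and $\mu$ is the spherical Gibbs law of $x$.

\subsection{A Gaussian upper bound}

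Let $\gamma>\lambda_1$ be the unique solution of
\begin{equation}\label{eq:saddle}
 \sum_{i=1}^N(m_i^2+v_i)=N,\qquad m_i=\frac{hn_i}{\gamma-\lambda_i},\qquad v_i=\frac T{\gamma-\lambda_i}.
\end{equation}
This is the critical point of the contour integral in \cite{BCLW}. By \eqref{eq:Om}, $\gamma\le C$, and so $v_1\ge c$. Let $\G$ be the product of the laws $\mathcal N(m_i,v_i)$. Its density is proportional to $\exp(-\beta\mathcal H(Ox)-\beta\gamma|x|^2/2)$, so $\mu$ is $\G$ conditioned on $|x|^2=N$. Let $\G'$ be the restriction of $\G$ to the shell $N\le|x|^2\le N+1$, projected radially onto $S_{N-1}$.

\begin{lemma}\label{lem:dom}
We have $\mu\le CN^2\,\G'$.
\end{lemma}

\begin{proof}
Let $\varphi$ be the density of $S=|x|^2$ under $\G$. Along each ray, the logarithm of the density of $\G$ varies by at most $C$ across the shell. Polar coordinates then give $\G'\ge c\,\varphi(N)\,\mu$. It remains to show that $\varphi(N)\ge cN^{-2}$.

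We use the convolution identity for infinitely divisible densities \cite{SvH}. The Laplace transform of $S$ satisfies
\[
 -\frac{\dd}{\dd\theta}\log\E e^{-\theta S}=\sum_i\Big(\frac{v_i}{1+2\theta v_i}+\frac{m_i^2}{(1+2\theta v_i)^2}\Big)=\int_0^\infty e^{-\theta u}k(u)\,\dd u,
\]
where $k=\sum_ik_i$ and $k_i(u)=\big(\frac12+\frac{m_i^2u}{4v_i^2}\big)e^{-u/(2v_i)}$. Therefore $s\varphi(s)=(\varphi*k)(s)$ for $s>0$, and $\int_0^\infty k=N$. Also,
\[
 \int_u^\infty k_i=\Big(v_i+m_i^2+\frac{m_i^2u}{2v_i}\Big)e^{-u/(2v_i)}\le2(v_i+m_i^2)k_i(u)\le2Nk_i(u).
\]
Integrating the convolution identity over $[0,N]$, we obtain
\[
 \E(N-S)_+=\int_0^N\varphi(s)\Big(\int_{N-s}^\infty k\Big)\dd s\le2N(\varphi*k)(N)=2N^2\varphi(N).
\]
Write $x_1=m_1+\sqrt{v_1}z$. Since $\E S=N$, Jensen's inequality conditionally on $|z|$ gives $2\,\E(N-S)_+=\E|S-N|\ge v_1\E|z^2-1|\ge c$.
\end{proof}

\subsection{Overlap with a replica}

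Define $Q=(|m|^2+v_1)/N$.

\begin{lemma}\label{lem:tail}
For $N^{-3/10}\le r\le1$,
\[
 \mu^{\otimes2}\big(|\ovl|>Q+Cr\big)\le CN^4\exp\Big(-\frac{cNr^4}{r+Q}\Big).
\]
\end{lemma}

\begin{proof}
Let $k=\lfloor Nr^3\rfloor$. Since $v_i\le T/(\lambda_1-\lambda_i)$, \eqref{eq:Om} implies
\[
 \sum_{2\le i\le k}v_i\le CNr,\qquad \max_{i>k}v_i\le \frac C{r^2},\qquad \sum_{i>k}(v_i^2+m_i^2v_i)\le \frac{CN(r+Q)}{r^2}.
\]
Under $\G^{\otimes2}$, consider the three sums of $(x_i^1)^2$, $(x_i^2)^2$ and $x_i^1x_i^2$ over $i>k$. By Bernstein's inequality, all three lie within $Nr$ of their means, except with probability $C\exp(-cNr^4/(r+Q))$. Suppose that they do and that both points are in the shell. Then \eqref{eq:saddle} gives, for $j=1,2$,
\[
 \sum_{i\le k}(x_i^j)^2\le\sum_{i\le k}(m_i^2+v_i)+Nr+1 .
\]
Applying Cauchy--Schwarz to the first $k$ coordinates yields $|x^1\cdot x^2|\le NQ+CNr$. Lemma~\ref{lem:dom} completes the proof.
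\end{proof}

\begin{lemma}\label{lem:Q}
We have $Q=(1+o_P(1))\,q+O_P(N^{-3/10})$.
\end{lemma}

\begin{proof}
For $z>\lambda_1$ set
\[
 A(z)=1-\frac TN\sum_{i\ge2}\frac1{z-\lambda_i},\qquad B(z)=\frac{h^2}N\sum_{i\ge1}\frac{n_i^2}{(z-\lambda_i)^2}+\frac T{N(z-\lambda_1)} .
\]
The function $A$ increases, $B$ decreases, and $A(\gamma)=B(\gamma)=Q$. Hence $Q=\inf_z\max\{A,B\}$.

Let $z_0=2+N^{-3/5}$. Uniformly for $z\ge z_0$, \eqref{eq:rig} gives $z-\lambda_i=(1+o(1))(z-\hat\lambda_i)$ and $A(z)=1-Ts_1(z)+O(N^{-3/10})$. The weights $(z-\hat\lambda_i)^{-2}$ decrease in $i$, and the first is negligible compared with their sum. Summation by parts and the law of large numbers for $n_i^2$ thus give, again uniformly,
\[
 B(z)=(1+o_P(1))\,h^2s_2(z)+O(N^{-2/5}).
\]
Finally, $A(z_0)-A(\lambda_1)=O_P(N^{-3/10})$, because $\Xi_N$ is tight and $s_1(z_0)=1-O(N^{-3/10})$. Restricting the infimum to $z\ge z_0$ therefore changes $Q$ by $O_P(N^{-3/10})$. The same holds for the infimum in \eqref{eq:q}.
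\end{proof}

\subsection{The direction of condensation}

Let $\mathbf e=m/|m|$ if $v_1\le N^{0.7}$ and $m\ne0$. Otherwise let $\mathbf e$ be the first coordinate vector. Put $a(x)=\mathbf e\cdot x/\sqrt N$.

\begin{lemma}\label{lem:dir}
With $\mu$-probability $1-o(1)$, we have $|a(x)^2-Q|\le N^{-0.01}(Q+N^{-1/4})$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:dom} we may work under $\G$ on the shell and discard events of probability $e^{-N^c}$. The projection changes $a^2$ by $O(1/N)$. We will use $N^{-1/8}\sqrt Q\le Q+N^{-1/4}$.

If $v_1\le N^{0.7}$, then $\mathbf e\cdot x$ has mean $|m|$ and variance at most $v_1$. So $|\mathbf e\cdot x-|m||\le N^{0.36}$, and $a^2=Q+O(N^{-0.14}\sqrt Q+N^{-0.28})$.

Now let $v_1>N^{0.7}$. By \eqref{eq:Om}, $v_2\le CN^{2/3+\e}$ and $\sum_{i\ge2}v_i^2\le CN^{4/3+2\e}$. Since $m_i=\beta hn_iv_i$, it follows that $\sum_{i\ge2}m_i^2\le N^{-0.05}m_1^2$. By Bernstein's inequality, $\sum_{i\ge2}x_i^2$ is within $N^{0.68}+N^{0.85}\sqrt Q$ of its mean $N-m_1^2-v_1$. On the shell this gives $x_1^2/N=Q+O(N^{-0.05}Q+N^{-0.32}+N^{-0.15}\sqrt Q)$.
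\end{proof}

\section{Comparison of the two models}\label{sec:comp}

Let $p(x)=\exp\big(\frac\beta2x\cdot\Lambda x+\beta h\,n\cdot x\big)/Z^S$. This is the density of $\mu$ with respect to $\omega_N$, and $X_N=2^{-N}\sum_\sigma p(O^T\sigma)$.

\subsection{Two replicas}

\begin{proposition}\label{prop:two}
Suppose that $Nq^4\to\ell<\infty$.
\begin{enumerate}
\item[(a)] For every test function $F(x^1,x^2)$, we have $\E_O\big[X_N^2\la F\ra^I\big]\le e^{\ell/6}\la F\ra^S+o_P(1)$.
\item[(b)] Fix $\vartheta>0$. If $\la e^{2\vartheta y^1\cdot y^2}\ra^S$ is tight, then so is $\E_O\big[X_N^2\la e^{\vartheta y^1\cdot y^2}\ra^I\big]$.
\end{enumerate}
\end{proposition}

\begin{proof}
The hypothesis forces $h\to0$ and $\limsup\beta\le1$. We treat both parts together, taking $\vartheta=0$ for (a) and $F=1$ for (b). Put $\chi(r)=e^{\vartheta\beta N^{1/3}r}$. Let $J_F(r)$ be the mean of $F(x^1,x^2)p(x^1)p(x^2)$ over a uniformly distributed pair on $S_{N-1}$ with overlap $r$. As in \cite{DH1}, but with the spectral data fixed,
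\begin{equation}\label{eq:sumint}
 \E_O\big[X_N^2\la F\chi(\ovl)\ra^I\big]=\sum_rP_N(r)\chi(r)J_F(r),\qquad \la F\chi(\ovl)\ra^S=\int\rho_N(r)\chi(r)J_F(r)\,\dd r .
\end{equation}
Here $P_N(r)=2^{-N}\binom N{N(1+r)/2}$ is supported on a lattice of spacing $2/N$, and $\rho_N(r)\propto(1-r^2)^{(N-3)/2}$ is a probability density. Let
\[
 I(r)=\tfrac{1+r}2\log(1+r)+\tfrac{1-r}2\log(1-r)\ge \tfrac{r^2}2+\tfrac{r^4}{12},\qquad w(r)=e^{-NI(r)}(1-r^2)^{-N/2}.
\]
Then $P_N\le e^{-NI}$ everywhere. For $|r|\le1/2$, Stirling's formula and a Taylor expansion give
\begin{equation}\label{eq:stir}
 P_N(r)\le\Big(1+\frac CN\Big)\frac2N\rho_N(r)w(r),\qquad \log w(r)=N\Big(\frac{r^4}6+O(r^6)\Big)\le Nr^4 .
\end{equation}

\emph{Step 1: integrability of $w$.} Let $r_1=N^{-0.26}$. By Lemma~\ref{lem:Q}, we have $w(\ovl)\le e^{\ell/6}+o_P(1)$ uniformly on $|\ovl|\le Q+Cr_1$. For $r=2^jr_1$ with $j\ge0$, consider the set $Q+Cr<|\ovl|\le Q+2Cr$. There $w^2\le e^{C'(1+Nr^4)}$, and the probability of the set is bounded by Lemma~\ref{lem:tail}. Choose a constant $r_0\le1/4$ so small that the exponent $cNr^4/(r+Q)$ exceeds $2C'Nr^4$ whenever the set meets $\{|\ovl|\le2r_0\}$. This exponent is also at least $N^{0.2}$. Summing over $j$ gives
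\begin{equation}\label{eq:wint}
 \big\la w(\ovl)^2\,\one\{Q+Cr_1<|\ovl|\le2r_0\}\big\ra^S=o_P(1).
\end{equation}
Lemma~\ref{lem:tail} also gives $\la\ovl^2\ra^S=o_P(1)$.

\emph{Step 2: large overlaps.} For fixed $\beta<1$, $N^{-1}\log Z^S(\beta,0)\to\beta^2/4$ in probability \cite{BL}. This quantity is $\|\Lambda\|$-Lipschitz in $\beta$, and $Z^S(\beta,h)\ge Z^S(\beta,0)$ by the symmetry $\sigma\mapsto-\sigma$. So $Z^S\ge e^{N(\beta^2/4-o_P(1))}$. A Gaussian integral gives
\[
 \E\big[(Z^S)^2J_1(r)\big]=\exp\big(N\beta^2\big(\tfrac12+\tfrac{r^2}2+h^2(1+r)\big)\big).
\]
By Markov's inequality and a union bound, $J_1(r)\le e^{N(r^2/2+o_P(1))}$ at all $N+1$ lattice points. The terms with $|r|>r_0$ in \eqref{eq:sumint} thus add up to at most $e^{-N(r_0^4/12-o_P(1))}$.

\emph{Step 3: from the sum to the integral.} Let $D=\rho_Nw\chi J_F$. Then
\begin{equation}\label{eq:riem}
 \frac2N\sum_{|r|\le r_0}D(r)\le\int_{-2r_0}^{2r_0}\Big(D+\frac2N|D'|\Big)\dd r .
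\end{equation}
The logarithmic derivative of $\rho_Nw\chi$ is $O(N|r|+N^{1/3})$. To differentiate $J_F$, write $x^2=rx^1+\sqrt{1-r^2}\,\eta$, where $\eta\in S_{N-1}$ is uniform among the vectors orthogonal to $x^1$. Then $\partial_rx^2=(x^1-rx^2)/(1-r^2)$. Consequently $|\partial_rF|\le C\sqrt N|\nabla F|$ and
\[
 |\partial_r\log p(x^2)|\le C\big(|x^1\cdot\Lambda x^2|+N|r|+Nh\big).
\]
By \eqref{eq:stir} and \eqref{eq:riem}, the terms with $|r|\le r_0$ in \eqref{eq:sumint} add up to at most
\begin{equation}\label{eq:bound}
 \big\la\one\{|\ovl|\le2r_0\}\,w(\ovl)\chi(\ovl)\,(F+C\Delta)\big\ra^S,\qquad \Delta=|\ovl|+h+\frac{|x^1\cdot\Lambda x^2|}N+\frac{|\nabla F|}{\sqrt N}+N^{-2/3}.
\end{equation}
With $\Sigma=\la xx^T\ra^S$,
\[
 \la(x^1\cdot\Lambda x^2)^2\ra^S=\operatorname{tr}(\Lambda\Sigma\Lambda\Sigma)\le9\operatorname{tr}\Sigma^2=9N^2\la\ovl^2\ra^S .
\]
So $\sup\Delta=O_P(1)$ and $\la\Delta^2\ra^S=o_P(1)$. Both claims now follow from \eqref{eq:bound}, Step 1, and Cauchy--Schwarz.
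\end{proof}

\subsection{One replica}

Let $\zeta=\sqrt N\,O\mathbf e$ be the direction of condensation, written in spin coordinates. Define
\[
 \cS_N=\frac1{\sqrt{24N}}\sum_{j=1}^N(\zeta_j^4-3).
\]
Given the spectral data, $\zeta$ is uniform on $S_{N-1}$, so $\cS_N$ is independent of them. Write $\zeta=\sqrt Nz/|z|$ with $z$ standard Gaussian. The delta method gives $\cS_N=(24N)^{-1/2}\sum_j(z_j^4-6z_j^2+3)+o_P(1)\Rightarrow\mathcal N(0,1)$.

Next fix $\sigma\in\{-1,1\}^N$ and condition on $O^T\sigma=x$. Then $\zeta=a\sigma+\sqrt{1-a^2}\,\eta$, where $a=a(x)$ and $\eta$ is uniform on $S_{N-1}\cap\sigma^\perp$. Sign changes do not affect $\cS_N$, so we may take $\sigma=(1,\dots,1)$. Using $\sum\eta_j=0$ and $\sum\eta_j^2=N$, we find that $\cS_N$ has the conditional law of
\begin{equation}\label{eq:Sa}
 \cS_N(a)=-a^4\sqrt{\frac N6}+\frac{4a(1-a^2)^{3/2}}{\sqrt{24N}}\sum_j\eta_j^3+\frac{(1-a^2)^2}{\sqrt{24N}}\sum_j(\eta_j^4-3).
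\end{equation}
The vector $\eta$ is a centered and normalized Gaussian sample. By the delta method again, $\sum\eta_j^3=O_P(\sqrt N)$ and $(24N)^{-1/2}\sum(\eta_j^4-3)\Rightarrow\mathcal N(0,1)$. Since $O^T\sigma$ has law $\omega_N$, every bounded $\psi$ satisfies
\begin{equation}\label{eq:plant}
 \E_O\big[X_N\la f\ra^I\,\psi(\cS_N)\big]=\big\la f(x)\,\E_\eta\psi\big(\cS_N(a(x))\big)\big\ra^S .
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}

Suppose first that $\ell=\infty$. By Lemmas~\ref{lem:Q} and~\ref{lem:dir}, $a^2\ge q/2$ with $\mu$-probability $1-o_P(1)$. Hence \eqref{eq:Sa} and \eqref{eq:plant} give $\E_O[X_N\one\{\cS_N>-K\}]=o_P(1)$ for every $K$. Since $\cS_N$ is tight, $X_N\to0$.

Now let $\ell<\infty$ and $\theta=\sqrt{\ell/6}$. The same lemmas show that $a\to0$ and $a^4\sqrt{N/6}\to\theta$ under $\mu$. Put
\[
 L(s)=e^{-\theta s-\theta^2/2},\qquad L_K=\min(L,K),\qquad \bar f=\la f\ra^S,\qquad X_f=X_N\la f\ra^I,
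\]
and let $\mathcal N$ be a standard Gaussian. By \eqref{eq:Sa} and \eqref{eq:plant},
\[
 \E_O[X_fL_K(\cS_N)]=\bar f\,\E L_K(\mathcal N-\theta)+o_P(1)=\bar f\,\E[L(\mathcal N)L_K(\mathcal N)]+o_P(1).
\]
Proposition~\ref{prop:two}(a), with $F=f(x^1)f(x^2)$, gives $\E_OX_f^2\le\bar f^2e^{\theta^2}+o_P(1)$. Moreover $e^{\theta^2}=\E L(\mathcal N)^2$. Expanding the square,
\[
 \E_O\big(X_f-\bar fL_K(\cS_N)\big)^2\le\E\big(L(\mathcal N)-L_K(\mathcal N)\big)^2+o_P(1).
\]
Letting $K\to\infty$, we conclude that $X_f=\bar fL(\cS_N)+o_P(1)$. The case $f=1$ is the expansion of $\log X_N$. Dividing by $X_N$ gives $\la f\ra^I=\bar f+o_P(1)$.\qed

\subsection{Transfer of overlap laws}

\begin{lemma}\label{lem:trans}
Suppose that $Nq^4$ is bounded. Let $\Gamma_N=(\Gamma_{N,j})_{j\ge1}$ be $C^1$ functions of one replica and let $\mathfrak r_N$ be a $C^1$ function of two. Assume that each is determined by the spectral data and has gradient $O_P(1)$ on the sphere. Suppose that in the spherical model
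\[
 (\Gamma_N(x^1),\Gamma_N(x^2),\mathfrak r_N)\rightsquigarrow(\Gamma^1,\Gamma^2,\mathfrak r),
\]
where, given $(\alpha_i,\nu_i)$, $\mathfrak r$ is a measurable function of $(\Gamma^1,\Gamma^2)$. Then the same holds in the Ising model.
\end{lemma}

\begin{proof}
By passing to subsequences we may assume that $Nq^4\to\ell$. Theorem~\ref{thm:main} gives the convergence of $\Gamma_N$ in the Ising model, and hence that of two independent copies. Let $\psi(u)=u^2/(1+u^2)$. Given $\epsilon>0$ and $(\alpha_i,\nu_i)$, choose a smooth function $\Phi$ of finitely many coordinates, with bounded gradient, such that $\psi(\mathfrak r-\Phi(\Gamma^1,\Gamma^2))$ has mean below $\epsilon$. Proposition~\ref{prop:two}(a) gives
\[
 \E_O\big[X_N^2\big\la\psi\big(\mathfrak r_N-\Phi(\Gamma_N(x^1),\Gamma_N(x^2))\big)\big\ra^I\big]\le e^{\ell/6}\epsilon+o_P(1).
\]
Since $1/X_N$ is tight and $\epsilon$ is arbitrary, the claim follows.
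\end{proof}

\section{Critical window: $\beta-1\sim N^{-1/3}$ and $h\sim N^{-1/3}$}\label{sec:crit}

\subsection{Integral representation}

Let $z_i$ be independent standard Gaussians and $\sg$ an independent fair sign, with joint expectation $\E_z$. For a parameter $t\ge0$ and for $2\le i\le N$, set
\[
 \bar y_i=\frac{Hn_i}{t+d_i},\qquad Y_{i,N}=\bar y_i+\frac{z_i}{\sqrt{t+d_i}},\qquad W_N=N^{1/3}+b-\sum_{i\ge2}Y_{i,N}^2 .
\]
On $\{W_N>0\}$, put $Y_{1,N}=\sg\sqrt{W_N}$ and $\Theta_N=W_N^{-1/2}\exp(-tW_N/2+Hn_1Y_{1,N})$. Elsewhere put $\Theta_N=0$. Finally, let $\phi(\beta,h)=\beta-1-\frac12\log\beta+\frac12\beta h^2$.

\begin{lemma}\label{lem:rep}
The spherical Gibbs law of $y$ is the law of $(Y_{i,N})$ reweighted by $\Theta_N/\E_z\Theta_N$. Moreover, $Z^S(\beta,h)=K_N\,\beta\,e^{N\phi(\beta,h)}\cZ_N(b,H)$, where $K_N$ depends only on $N$ and $\Lambda$, and
\begin{equation}\label{eq:ZN}
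 \log\cZ_N=\frac b2(a_1+t)+\frac{H^2}2\Big(\sum_{i\ge2}\frac{n_i^2}{t+d_i}-N^{1/3}\Big)+\frac12\Big(tN^{1/3}-\sum_{i\ge2}\log\Big(1+\frac t{d_i}\Big)\Big)+\log\E_z\Theta_N .
\end{equation}
\end{lemma}

\begin{proof}
On the sphere $|y|^2=\beta N^{1/3}$,
\[
 -\beta\mathcal H=\tfrac12\beta N\lambda_1+\tfrac t2\big(\beta N^{1/3}-y_1^2\big)-\tfrac12\sum_{i\ge2}(t+d_i)y_i^2+H\,n\cdot y .
\]
On each of the two hemispheres $\pm y_1>0$, the uniform measure is $c_N\beta^{1-N/2}|y_1|^{-1}\dd y_2\cdots\dd y_N$. Complete the square in $y_2,\dots,y_N$, and use $\beta N\lambda_1=2\beta N+(N^{1/3}+b)a_1$ and $H^2N^{1/3}=N\beta h^2$.
\end{proof}

We record two bounds. The joint density of $(Y_{2,N},Y_{3,N})$ is at most $\sqrt{(t+d_2)(t+d_3)}/(2\pi)$, so
\begin{equation}\label{eq:dens}
 W_N\text{ has a density bounded by }\tfrac12\sqrt{(t+d_2)(t+d_3)} .
\end{equation}
When $t=0$ and $\theta>0$,
\begin{equation}\label{eq:exp}
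 \E_ze^{-\theta(Y_{i,N}^2-1/d_i)}\le(1+2\theta/d_i)^{-1/2}e^{\theta/d_i}\le e^{\theta^2/d_i^2}.
\end{equation}

\subsection{Analysis}\label{sec:critan}

Fix $b\in\R$ and $H\ge0$, and take $t=0$. Fix also a realization of the spectral data along which the convergence in Lemma~\ref{lem:edge} holds. Define
\begin{equation}\label{eq:Y}
 Y_i=\frac{H\nu_i}{\delta_i}+\frac{z_i}{\sqrt{\delta_i}}\quad(i\ge2),\qquad V=-\Xi-\sum_{i\ge2}\Big(Y_i^2-\frac1{\delta_i}\Big),\qquad W=b+V .
\end{equation}
On $\{W>0\}$ put $Y_1=\sg\sqrt W$ and $\Theta=W^{-1/2}e^{H\nu_1Y_1}$, and elsewhere put $\Theta=0$. Let
\begin{equation}\label{eq:Z}
 \cZ(b,H)=\exp\Big(\frac{b\alpha_1}2+\frac{H^2\Xi'}2\Big)\,\E_z\Theta ,
\end{equation}
and let $\mathfrak P_{b,H}$ be the law of $(Y_i)_{i\ge1}$ reweighted by $\Theta/\E_z\Theta$.

The normalization is positive. Indeed $\sum1/\delta_i=\infty$, so for large $k$ the variable $W+\sum_{2\le i\le k}Y_i^2$ exceeds $1$ with positive probability. It is independent of $\sum_{2\le i\le k}Y_i^2$, which is below $1$ with positive probability.

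We have
\[
 W_N=b-\Xi_N-H^2\sum_{i\ge2}\frac{n_i^2}{d_i^2}-2H\sum_{i\ge2}\frac{n_iz_i}{d_i^{3/2}}-\sum_{i\ge2}\frac{z_i^2-1}{d_i}.
\]
By Lemma~\ref{lem:edge}, $W_N\to W$ in $L^2(\E_z)$. In the same way, $\sum_{i\ge2}Y^1_{i,N}Y^2_{i,N}\to\sum_{i\ge2}Y_i^1Y_i^2$ in $L^2$ for two independent copies. Since $W$ has no atom, $\Theta_N\to\Theta$ in probability. By \eqref{eq:dens} and \eqref{eq:exp}, $\Theta_N$ is bounded in $L^{3/2}$, so $\Theta_N\to\Theta$ in $L^1$.

Lemma~\ref{lem:rep} now gives $\cZ_N(b,H)\to\cZ(b,H)$ and the convergence of the spherical Gibbs law. Here $q=O(N^{-1/3})$, so Theorem~\ref{thm:main} and Lemma~\ref{lem:trans} apply with $\ell=0$. We have proved the following.

\begin{theorem}\label{thm:crit}
Fix $b\in\R$ and $H\ge0$ in \eqref{eq:scal}. In both models,
\[
 e^{-N\phi(\beta,h)}\frac{Z^*(\beta,h)}{Z^*(1,0)}\to\frac{\cZ(b,H)}{\cZ(0,0)},\qquad \big(y^1,y^2,N^{1/3}\ovl\big)\rightsquigarrow\Big(Y^1,Y^2,\sum_{i\ge1}Y_i^1Y_i^2\Big),
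\]
where $Y^1$ and $Y^2$ are independent with law $\mathfrak P_{b,H}$.
\end{theorem}

At $b=H=0$, the law of the overlap is the one found in \cite{DH2}.

\subsection{Susceptibility}

We now allow $H$ to be complex. Write $\la\cdot\ra_0^*$ for the Gibbs average at zero field, and define the entire function
\[
 \Upsilon_N(H)=e^{-N\beta^2h^2/2}\frac{Z^*(\beta,h)}{Z^*(\beta,0)}=\big\la e^{\beta h\,g\cdot\sigma-N\beta^2h^2/2}\big\ra_0^* .
\]
The zero-field Gibbs measure does not depend on $g$. Averaging over $g$ with $M$ fixed, as in the $L^2$ theory of Gaussian multiplicative chaos, gives
\begin{equation}\label{eq:gmc}
 \E_g|\Upsilon_N(H)|^2=\big\la e^{|H|^2y^1\cdot y^2}\big\ra_0^* .
\end{equation}

We claim that $\la e^{\vartheta y^1\cdot y^2}\ra_0^*$ is tight for every $\vartheta>0$. In the spherical model, use Lemma~\ref{lem:rep} with $t=H=0$. For any $k$,
\[
 y^1\cdot y^2\le\frac12\sum_{j=1,2}\Big(b-\Xi_N+\sum_{2\le i\le k}\frac1{d_i}-\sum_{i>k}\Big((Y^j_{i,N})^2-\frac1{d_i}\Big)\Big)+\sum_{i>k}Y^1_{i,N}Y^2_{i,N}.
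\]
Under $\E_z$, the first term has bounded exponential moments of all positive orders, by \eqref{eq:exp}. The exponential moment of order $6\vartheta$ of the last term is $\prod_{i>k}(1-36\vartheta^2/d_i^2)^{-1/2}$. This is bounded once $k$ is chosen with $\delta_k>12\vartheta$. H\"older's inequality and the $L^{3/2}$ bound on $\Theta_N$ prove the claim for the spherical model. Proposition~\ref{prop:two}(b) and Theorem~\ref{thm:main} give it for the Ising model.

The right side of \eqref{eq:gmc} increases with $|H|$, because $y^1\cdot y^2$ is symmetric at zero field. Thus $\int_{|H|\le K}|\Upsilon_N|^2$ is tight for every $K$. By the mean value inequality, so is the supremum of $|\Upsilon_N|$ on every disc. Theorem~\ref{thm:crit} gives convergence for each $H\ge0$, and Vitali's theorem upgrades this to locally uniform convergence. Since $N\beta^2h^2=N\beta h^2+bH^2$, we obtain the first assertion below.

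\begin{theorem}\label{thm:sus}
Fix $b\in\R$. The function $\cZ(b,\cdot)$ extends to an entire function, and in both models
\[
 e^{-N\beta h^2/2}\frac{Z^*(\beta,h)}{Z^*(\beta,0)}\to\frac{\cZ(b,H)}{\cZ(b,0)}\qquad\text{locally uniformly in }H\in\mathbb C .
\]
For fixed $H\ge0$ and every integer $k\ge0$,
\[
 N^{(2-k)/3}\,\partial_h^k\big(\la\mgn\ra^*-h\big)\to\partial_H^{k+1}\log\cZ(b,H),\qquad \sqrt N(\mgn-h)\rightsquigarrow\mathcal N(0,1).
\]
\end{theorem}

The derivatives converge by Cauchy's formula, since $\la\mgn\ra^*=(\beta N)^{-1}\partial_h\log Z^*$ and $\cZ(b,H)>0$. The last assertion follows from
\[
 \la e^{\beta s\sqrt N\mgn}\ra^*=\frac{Z^*(\beta,h+sN^{-1/2})}{Z^*(\beta,h)}=e^{\beta s\sqrt Nh+\beta s^2/2}(1+o_P(1)).
\]
By Hurwitz's theorem, the zeros of $Z^*$ in the complex $H$-plane also converge to those of $\cZ(b,\cdot)$.

\section{Low temperature side: $\beta-1\gg N^{-1/3}$}\label{sec:low}

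Assume that $b\to\infty$. For the spherical model this includes fixed $T<1$. \emph{For the Ising model we assume in addition that $\beta-1=O(N^{-1/4})$.} In both regimes below, $Nq^4$ is then bounded and $\log X_N$ is tight. The scaled observables have gradients $O_P(1)$ in $x$. By Lemma~\ref{lem:trans} it therefore suffices to analyze the spherical model. We again fix a convergent realization of the spectral data.

\subsection{Microscopic external field: $H=O(1)$}

Suppose that $H\to H_0<\infty$ and that $H\sqrt b=h\sqrt{N\beta(\beta-1)}\to\kappa\in[0,\infty]$. Take $t=0$, and define $Y_i$ and $V$ by \eqref{eq:Y} with $H=H_0$. As before, $V_N=W_N-b\to V$ in $L^2$, and $e^{V_N}$ has bounded moments of all positive orders. The normalized weight satisfies
\[
 \frac{\sqrt b\,\Theta_N}{\cosh(Hn_1\sqrt b)}\to\frac2{1+e^{-2\sg\kappa\nu_1}}\quad\text{in probability},
\]
and for $b\ge1$ it is at most $2\sqrt{b/W_N}\,e^{Hn_1(V_N)_+}\one\{W_N>0\}$.

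By Chebyshev's inequality, $W_N<b/2$ has probability at most $Cb^{-2}$. With \eqref{eq:dens} this gives
\[
 \E_z\big[(b/W_N)^{2/3}\one\{0<W_N<b/2\}\big]\le Cb^{2/3}\int_0^{Cb^{-2}}u^{-2/3}\dd u\le C .
\]
The normalized weight is thus bounded in $L^{5/4}$, and it converges in $L^1$. Its limit depends only on $\sg$. Since $\ovl/(1-T)=y^1\cdot y^2/b$ and $\sum_{i\ge2}Y^1_{i,N}Y^2_{i,N}$ is tight, we obtain the following.

\begin{theorem}\label{thm:micro}
In this regime, in both models and jointly for two replicas,
\[
 \Big(\frac{x_1}{\sqrt{N(1-T)}},\ y_1^2-b,\ (y_i)_{i\ge2}\Big)\rightsquigarrow\big(\sg,V,(Y_i)_{i\ge2}\big),\qquad \frac{\ovl}{1-T}\rightsquigarrow\sg^1\sg^2 .
\]
Here the sign $\sg$ is independent of $(Y_i)_{i\ge2}$ and equals $1$ with probability $1/(1+e^{-2\kappa\nu_1})$.
\end{theorem}

\subsection{Mesoscopic external field: $H\sim\sqrt b$}

Suppose that $H/\sqrt b=hN^{1/6}/\sqrt{1-T}\to\kappa\in(0,\infty)$. Let $t>0$ and $t_N>0$ be the unique solutions of
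\begin{equation}\label{eq:t}
 \kappa^2\sum_{i\ge1}\frac{\nu_i^2}{(t+\delta_i)^2}=1,\qquad H^2\sum_{i\ge1}\frac{n_i^2}{(t_N+d_i)^2}=b .
\end{equation}
By Lemma~\ref{lem:edge} and monotonicity, $t_N\to t$. Apply Lemma~\ref{lem:rep} with parameter $t_N$, and put $\bar y_1=Hn_1/t_N$. Then $\bar y/\sqrt b$ converges in $\ell^2$ to $(\kappa\nu_i/(t+\delta_i))_{i\ge1}$. With $\xi_{i,N}=Y_{i,N}-\bar y_i$,
\[
 W_N=\bar y_1^2-2\sum_{i\ge2}\bar y_i\xi_{i,N}-U_N,\qquad U_N=\Xi_N+\sum_{i\ge2}\Big(\xi_{i,N}^2-\frac1{d_i}\Big),
\]
and $U_N$ converges in $L^2$. Let $\xi_i=z_i/\sqrt{t+\delta_i}$ for $i\ge2$. Expanding $\sqrt{W_N}$, we see that on $\{\sg=1\}$, in probability,
\[
 \xi_{1,N}\to\xi_1:=-\frac t{\nu_1}\sum_{i\ge2}\frac{\nu_i\xi_i}{t+\delta_i}.
\]
On $\{\sg=-1\}$ we have $\xi_{1,N}\to-\infty$. The normalized weight is
\[
 \bar y_1e^{-t_N\bar y_1^2/2}\,\Theta_N=\bar y_1W_N^{-1/2}e^{-t_N\xi_{1,N}^2/2}\,\one\{W_N>0\}.
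\]
It is at most $2$ when $W_N\ge\bar y_1^2/4$. Otherwise it is at most $\bar y_1e^{-t_N\bar y_1^2/8}W_N^{-1/2}$, and this part has vanishing mean by \eqref{eq:dens}. So the normalized weight converges in $L^1$ to $\one\{\sg=1\}e^{-t\xi_1^2/2}$.

After this reweighting, $\xi$ has the law of independent variables $\mathcal N(0,1/(t+\delta_i))$, $i\ge1$, conditioned on
\begin{equation}\label{eq:cond}
 \sum_{i\ge1}\frac{\nu_i\xi_i}{t+\delta_i}=0 .
\end{equation}
For the overlap we use the identity $y^1\cdot y^2-b=N^{1/3}-\frac12|y^1-y^2|^2$. For the free energy, the third term in \eqref{eq:ZN} is bounded and $\log\E_z\Theta_N=H^2n_1^2/(2t_N)+O(\log b)$. Finally, by Lemma~\ref{lem:edge},
\[
 \sum_{i\ge1}\frac{n_i^2}{t_N+d_i}-N^{1/3}\to\mathcal E(t):=\frac{\nu_1^2}t+\Xi'-t\sum_{i\ge2}\frac{\nu_i^2}{\delta_i(t+\delta_i)} .
\]
Together these give the following.

\begin{theorem}\label{thm:meso}
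In this regime, in both models,
\[
 \frac2b\Big(\log\frac{Z^*(\beta,h)}{Z^*(1,0)}-N\phi(\beta,h)\Big)\to\alpha_1+t+\kappa^2\mathcal E(t).
\]
Jointly for two replicas, $y-\bar y\rightsquigarrow\xi$, the Gaussian sequence conditioned on \eqref{eq:cond}, and
\[
 \beta N^{1/3}\big(\ovl-(1-T)\big)\rightsquigarrow-\Xi-\frac12(\xi_1^1-\xi_1^2)^2-\sum_{i\ge2}\Big(\frac12(\xi_i^1-\xi_i^2)^2-\frac1{\delta_i}\Big).
\]
\end{theorem}

\subsection{Matching with fixed temperature}

It is known that $\log Z^S(1,0)=\frac N4-\frac1{12}\log N+O_P(\sqrt{\log N})$ \cite{Lan,JKOP}, and the same then holds for $Z^I(1,0)$. Suppose that $N^{-1/3}\sqrt{\log N}\ll\beta-1=O(N^{-1/4})$ and $h=\kappa\sqrt{1-T}\,N^{-1/6}$. Theorem~\ref{thm:meso} gives, for Ising spins,
\begin{equation}\label{eq:cross}
 \frac{\log Z^I-N\big(\beta-\frac34-\frac12\log\beta+\frac12\beta h^2\big)+\frac1{12}\log N}{\frac12(\beta-1)N^{1/3}}\Rightarrow\alpha_1+t+\kappa^2\mathcal E(t).
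\end{equation}
This is the crossover law obtained for spherical spins in \cite{BCLW,LS2,CWL}.

Now fix $T<1$ in the spherical model. Theorem~\ref{thm:micro} with $h\sim N^{-1/2}$ is Conjecture 11.1 of \cite{BCLW}. With $h\sim N^{-1/3}$, it proves the law of $x_1^2$ computed in their Section 9.3. The first coordinate in Theorem~\ref{thm:meso} gives the Gaussian law computed in their Section 9.2.

\appendix

\section{Proof of Lemma \ref{lem:edge}}\label{app:edge}

We use the following estimate of Landon and Sosoe \cite[Section 6]{LS1}. There is a constant $K$ such that
\[
 \E\big[\one\{a_i\le-K\}\,|a_i+t_i|\big]\le Ki^{-1/3}(\log i)^2\qquad\text{for }K\le i\le N^{2/5}.
\]
Let $\hat a_i=N^{2/3}(\hat\lambda_i-2)$. Then $|\hat a_i|\asymp i^{2/3}$, and $|\hat a_i+t_i|\le C$ for $i\le N^{2/5}$. Let $\mathcal A_k$ be the event that \eqref{eq:rig} holds, $a_k\le-K$ and $|a_1|\le k^{1/10}$. Its probability tends to one as $N\to\infty$ and then $k\to\infty$. Using the estimate above for $i\le N^{2/5}$ and \eqref{eq:rig} for larger $i$, we get
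\[
 \E\big[\one_{\mathcal A_k}|a_i-\hat a_i|\big]\le Ci^{1/10}\qquad\text{for all }i\ge k\ge K.
\]
Apply Markov's inequality at the indices $i=2^jk$ and use the monotonicity of $a_i$. For large $k$, this shows that $d_i\ge ci^{2/3}$ for all $i\ge k$, on $\mathcal A_k$ minus an event of probability $O(k^{-1/2})$. On the remaining event,
\[
 \sum_{i>k}\Big|\frac1{d_i}-\frac1{|\hat a_i|}\Big|\le C\sum_{i>k}i^{-4/3}\big(|a_1|+|a_i-\hat a_i|\big),
\]
and the expectation of the right side over this event is $O(k^{-1/5})$. Comparison with the integral $s_1(2)=1$ gives
\[
 \sum_{i>k}\frac1{|\hat a_i|}=N^{1/3}-\frac2\pi\sqrt{t_k}+O(k^{-2/3})+o(1).
\]
Hence $\Xi_N-\big(\sum_{i=2}^k1/d_i-\frac2\pi\sqrt{t_k}\big)\to0$ in probability as $N\to\infty$ and then $k\to\infty$.

On the same event, $\sum_{i>k}d_i^{-2}=O(k^{-1/3})$. Conditionally on $\Lambda$, a multiple of this sum bounds both the mean of $\sum_{i>k}n_i^2/d_i^2$ and the variance of $\sum_{i>k}(n_i^2-1)/d_i$. Thus the whole vector in Lemma~\ref{lem:edge} is approximated in probability by a continuous function of $(a_i,n_i)_{i\le k}$. As $k\to\infty$, the same function of $(\alpha_i,\nu_i)_{i\le k}$ converges almost surely to the limiting vector. The lemma follows from finite-dimensional convergence.\qed

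\section{The uniform external field}\label{app:unif}

\begin{proposition}
Replace $g$ by $(1,\dots,1)$ in the SK model. The statements about $Z^I$, $\ovl$ and $\mgn$ in Theorems~\ref{thm:crit}, \ref{thm:sus}, \ref{thm:micro} and~\ref{thm:meso} remain true in distribution, and so does \eqref{eq:cross}.
\end{proposition}

\begin{proof}
In all these statements $Nh^4\to0$. Conjugating $M$ by a diagonal matrix of independent fair signs $\epsilon_j$, we may take $g_j=\epsilon_j$.

Fix $M$. Consider a smooth function, with bounded derivatives, of finitely many centered values of $\log Z^I$ and Gibbs averages of bounded functions of $\ovl$. Its fourth derivative in each $g_j$ is $O(h^4)$, where $h$ is the largest field involved. A fair sign and a standard Gaussian have the same first three moments. Lindeberg's replacement argument therefore changes the expectation by $O(Nh^4)$, and the limit laws for real fields are unchanged.

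For Theorem~\ref{thm:sus} we also need tightness for complex $H$. Uniformly on compact sets,
\[
 \Upsilon_N(H)=(1+o(1))\Big\la\prod_j\big(1+\epsilon_j\sigma_j\tanh\beta h\big)\Big\ra_0^I .
\]
The mean square of the bracket over the signs is at most $\la e^{N|\tanh\beta h|^2\ovl}\ra_0^I$. This bound replaces \eqref{eq:gmc}, and the rest of the argument is the same.
\end{proof}

\end{document}
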